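\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{thms}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Bn}{\mathscr B_n}
\newcommand{\A}{\mathscr A}
\newcommand{\I}{\mathscr I}
\newcommand{\FLG}{\mathscr{FLG}}
\newcommand{\fet}{\textnormal{f\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Smoothness of the stacks of buds]{On the smoothness of the moduli
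stacks of buds of formal Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smithling's theorem that the stack of $n$-buds is
smooth over $\ZZ$ of relative dimension $-1$, and that its closed substack of
buds of height $\geq h$ is smooth over $\FF_p$ of relative dimension $-h$. No
result on formal group laws is assumed. One application of Maschke's theorem
gives both Lazard's symmetric cocycle lemma in characteristic $p$ and the
transversality of the equations defining the height stratification. The same
lemma yields the descriptions of the strata and of their automorphism groups.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to give a simple proof, starting from the
definitions, of the following theorem of Smithling \cite{Sm}. Fix a prime $p$.
Let $\Bn$ be the moduli stack of commutative, $1$-parameter $n$-buds, and let
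$\Bn^{\geq h}$ be the substack of buds of height $\geq h$.

\begin{thm*}[\ref{main}]
For $n\geq1$, the stack $\Bn$ is smooth over $\Spec\ZZ$, everywhere of relative
dimension $-1$. For $h\geq1$ and $n\geq p^h$, the stack $\Bn^{\geq h}$ is smooth
over $\Spec\FF_p$, everywhere of relative dimension $-h$.
\end{thm*}

The proof in \cite{Sm} quotes three results: Lazard's construction of a
universal law over a polynomial ring \cite[Th\'eor\`emes II, III]{Laz}; his
calculation of the effect on the $p$-series of the cocycle $C_m$, the primitive
part of $(x+y)^m-x^m-y^m$ \cite[Lemme 6]{Laz}; and the factorization of
homomorphisms through Frobenius \cite[I \S3]{Fr}. The difficulty lies in the
first of these, which depends on the classification of homogeneous symmetric
$2$-cocycles \cite[Lemme 3]{Laz}. Later accounts pass from the cocycles to the
polynomial ring by a short argument with indecomposables \cite[II \S7]{Ad},
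\cite[Lecture 2]{Lu}. The cocycles themselves have been classified by
congruences between binomial coefficients \cite{Laz,Fr}, \cite[Lecture 3]{Lu},
by an $\operatorname{Ext}$ calculation over a divided power algebra \cite{Ho},
and by differentiation together with an induction along Frobenius \cite{St}.
After any of these classifications, a further calculation locates the
coefficients of the $p$-series among the polynomial generators.

We shall instead use multiplication by $p$ to control the cocycles. A cocycle of
degree $m$ over $\FF_p$ defines an abelian extension of a large finite field $K$
by itself, and homogeneity makes $K^\times$ act on this extension. If the
cocycle contributes nothing to the $p$-series, then the extension is killed by
$p$. It is then a representation of $K^\times$ over $\FF_p$, so it splits
equivariantly by Maschke's theorem. This one observation \eqref{key} bounds the
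number of generators of the ring of bud laws, and it shows that the equations
for height $\geq h$ can be taken among the generators. It involves no induction
on the degree and no relations among the coefficients of a cocycle. The
polynomials $C_m$ do not appear, so that neither their primitivity nor their
effect on the $p$-series has to be established. Factorization through Frobenius
is not needed for the theorem either.

We have not found the proof of \eqref{key} in the literature, though its
statement is equivalent to results of Lazard. The dictionary between cocycles
and extensions is classical, the equivariant section is an analog of the
Teichm\"uller section, and passage to a large finite field with its torus action
is familiar in the cohomology of algebraic groups \cite{CPSK}. The formal
identities in \S\ref{ss:laws} go back to \cite{Laz}, the use of indecomposables
in \S\ref{ss:scheme} follows \cite{Ad,Lu}, and the quotient presentation in
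\S\ref{ss:stack} is that of \cite{Sm}. We include proofs of all of them.

Section \ref{s:defs} fixes the definitions, \S\ref{s:moduli} treats cocycles and
the scheme of bud laws, and the proof of the theorem ends in \S\ref{ss:main}.
The rest of the paper is a supplement. It derives from \eqref{key} the other
principal results of \cite{Sm} on the stratification: the strata are classifying
stacks (\ref{stratum}, \ref{flg}), and their automorphism groups have explicit
successive quotients (\ref{quots}, \ref{flg}). There we follow Lazard's method
of constructing an isomorphism one coefficient at a time, in the geometric form
found in \cite[\S5]{Go} and \cite[Lecture 14]{Lu}.

\subsection*{Notation and conventions}
Rings are commutative and unital. We write $f_i$ for the coefficient of $T^i$ in
a series $f(T)$, and we count $1$ as a power of $p$. For $m\geq2$, put
\[
   B_m:=(x+y)^m-x^m-y^m.
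\]
If $m=p^rs$ with $p\nmid s$, then over $\FF_p$
\begin{equation}\label{frob}\tag{$*$}
   (x+y)^m=(x^{p^r}+y^{p^r})^s\equiv x^m+s\,x^{m-p^r}y^{p^r}\pmod{y^{2p^r}}.
\end{equation}
Thus $B_m$ vanishes over $\FF_p$ exactly when $m$ is a power of $p$.

\section{Definitions}\label{s:defs}

\subsection{Bud laws}\label{ss:laws}

Let $R$ be a ring and $n\geq1$.

\begin{defn}
An \emph{$n$-bud law} over $R$ is an element $F\in R[x,y]/(x,y)^{n+1}$ such that
\[
   F(x,0)=x,\qquad F(x,y)=F(y,x),\qquad F(F(x,y),z)=F(x,F(y,z))
\]
modulo terms of degree $>n$. A \emph{homomorphism} $F\to G$ is an element
$f\in R[T]/(T^{n+1})$ without constant term for which
\[
   \partial f:=f(F(x,y))-G(f(x),f(y))
\]
vanishes. Using power series, we obtain the case $n=\infty$ of \emph{formal
group laws}.
\end{defn}

Put $[1]_F=T$ and $[k+1]_F=F([k]_F,T)$. By associativity and commutativity,
$[k]_F$ is an endomorphism of $F$. Its linear term is $kT$.

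For finite $n$, the truncated series $f_1T+\dots+f_nT^n$ with $f_1$ a unit form
a group scheme $\Gamma_n$ under composition. It is open in $\Aff^n_\ZZ$, and it
acts on $n$-bud laws by $f\cdot F:=f(F(f^{-1}(x),f^{-1}(y)))$.

\begin{defn}
A \emph{cocycle of degree $m\geq2$} is a symmetric, homogeneous polynomial
$P\in R[x,y]$ of degree $m$ satisfying
\[
   P(x,y)+P(x+y,z)=P(y,z)+P(x,y+z).
\]
We put $N(P):=\sum_{i=1}^{p-1}P(i,1)\in R$.
\end{defn}

\begin{lem}\label{linear}
Let $F$ and $G$ be $m$-bud laws, $2\leq m<\infty$.
\begin{enumerate}
\item If $F$ and $G$ agree in degrees $<m$, then $P:=F-G$ is a cocycle of degree
$m$, and $[p]_F-[p]_G=N(P)T^m$.
\item For any $f$ without constant term and any $c\in R$, we have
$\partial(f+cT^m)=\partial f+cB_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ and $v$ have no constant term, and work modulo degree $m+1$. The value
of a form of degree $m$ at $(u,v)$ depends only on the linear parts of $u$ and
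$v$. Moreover $G(u+w,v)=G(u,v+w)=G(u,v)+w$ for every form $w$ of degree $m$.
These two rules give (ii). In the situation of (i) they give
\begin{align*}
   F(F(x,y),z)&=G(G(x,y),z)+P(x,y)+P(x+y,z),\\
   F(x,F(y,z))&=G(x,G(y,z))+P(y,z)+P(x,y+z),
\end{align*}
and, by induction on $k$, $[k]_F=[k]_G+\sum_{i=1}^{k-1}P(iT,T)$.
\end{proof}

\begin{cor}\label{rigid}
Over an $\FF_p$-algebra, the lowest degree in which two distinct homomorphisms
$F\to G$ differ is a power of $p$.
\end{cor}

\begin{proof}
If their difference has lowest term $cT^m$ with $m\geq2$, then $cB_m=0$ by
\eqref{linear}(ii). Since $c\neq0$, $B_m$ vanishes over $\FF_p$.
\end{proof}

\subsection{Buds}

We recall the objects of \cite{Sm}. Let $1\leq n<\infty$.

\begin{defn}
An \emph{$n$-germ} over a scheme $S$ is an $S$-scheme $X$ with a section which
is a closed immersion, whose ideal $\I$ satisfies $\I^{n+1}=0$ and has
$\I^i/\I^{i+1}$ invertible on $S$ for $1\leq i\leq n$. An \emph{$n$-bud} is an
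$n$-germ with a multiplication $(X\times_SX)^{(n)}\to X$ which is commutative,
has the section as identity, and is associative on
$(X\times_SX\times_SX)^{(n)}$. Here ${}^{(n)}$ denotes the $n$th infinitesimal
neighborhood of the section. For $n\geq p^h$, a bud has \emph{height $\geq h$}
if pullback by multiplication by $p$ carries $\I$ into $\I^{p^h}$.
\end{defn}

We write $\Bn(S)$ for the groupoid of $n$-buds over $S$, and $\Bn^{\geq h}(S)$
for the full subgroupoid of those of height $\geq h$. A bud structure on the
germ $\Spec R[T]/(T^{n+1})$ is the same as an $n$-bud law $F$ over $R$, and it
has height $\geq h$ exactly when $T^{p^h}$ divides $[p]_F$.

\section{Basic moduli theory}\label{s:moduli}

\subsection{Cocycles}

We use Maschke's theorem in the following form: if $\Delta$ is a finite group of
order prime to $p$, then every surjection of $\FF_p[\Delta]$-modules has an
$\FF_p[\Delta]$-linear section. (Average an $\FF_p$-linear section over
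$\Delta$.)

\begin{lem}\label{key}
Let $P$ be a cocycle of degree $m$ over an $\FF_p$-algebra $R$.
\begin{enumerate}
\item If $m$ is not a power of $p$, then $P=cB_m$ for a unique $c\in R$.
\item If $m$ is a power of $p$ and $N(P)=0$, then $P=0$.
\end{enumerate}
In particular, the space of cocycles of degree $m$ over $\FF_p$ has dimension at
most $1$.
\end{lem}

\begin{proof}
By expanding $P$ in an $\FF_p$-basis of $R$, we may assume $R=\FF_p$. Choose a
finite field $K\supset\FF_p$ with more than $m$ elements, so that a polynomial
of degree $\leq m$ is determined by its values on $K$. Setting $y=z=0$ in the
cocycle identity gives $P(x,0)=0$. Hence
\[
   (x,u)+(y,v):=(x+y,\;u+v+P(x,y))
\]
makes $E:=K\times K$ an abelian group with zero $(0,0)$. Since $P$ is
homogeneous, $K^\times$ acts on $E$ by the automorphisms
$\lambda\cdot(x,u):=(\lambda x,\lambda^mu)$.

The sum of $p$ copies of $(x,u)$ is $(0,N(P)x^m)$. As multiplication by $p$ on
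$E$ is additive, $N(P)B_m=0$. So $N(P)=0$ in case (i) as well as in case (ii),
and $E$ is killed by $p$.

The first projection $E\to K$ is therefore a surjection of
$\FF_p[K^\times]$-modules. Let $s$ be a section as in Maschke's theorem, and
write $s(1)=(1,c)$. Equivariance says that $s(x)=(x,cx^m)$, and additivity then
says that $P=cB_m$. In case (ii), $B_m=0$. In case (i), $B_m\neq0$, so $c$ is
unique and lies in $\FF_p$.
\end{proof}

\subsection{The scheme of bud laws}\label{ss:scheme}

Let $1\leq n\leq\infty$. Let $\Lambda=\Lambda_n$ be the ring with generators
$a_{ij}$, for $i,j\geq1$ and $i+j\leq n$, and with the relations which say that
\[
   U:=x+y+\sum a_{ij}x^iy^j
\]
is commutative and associative. Then $L_n:=\Spec\Lambda$ represents the functor
of $n$-bud laws. Give $a_{ij}$ weight $i+j-1$. If the variables have weight
$-1$, then $U$ has weight $-1$, so the relations are homogeneous. Hence
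$\Lambda$ is graded, with $\ZZ$ in weight $0$. Write
\[
   [p]_U=\sum c_mT^m.
\]
Then $c_m$ has weight $m-1$, and $c_1=p$.

\begin{prop}[Lazard]\label{coords}
The ring $\Lambda$ is a polynomial ring over $\ZZ$ on elements $t_m$ of weight
$m-1$, one for each integer $m$ with $2\leq m\leq n$. If $t_m$ is replaced by
$c_m$ whenever $m$ is a power of $p$, the resulting elements are polynomial
generators of $\Lambda/p\Lambda$ over $\FF_p$.
\end{prop}

\begin{proof}
Let $I\subset\Lambda$ be the ideal generated by the $a_{ij}$, and let $Q_m$ be
the part of $I/I^2$ of weight $m-1$. This group is generated by the $a_{ij}$
with $i+j=m$. A homomorphism $\theta\colon Q_m\to\FF_p$ defines a ring map
\[
   \Lambda\to\Lambda/I^2=\ZZ\oplus\bigoplus_kQ_k\to\FF_p[\epsilon]/(\epsilon^2)
\]
which is $\epsilon\theta$ on $Q_m$ and $0$ on the other $Q_k$. It carries $U$ to
$x+y+\epsilon P_\theta$, where $P_\theta:=\sum_{i+j=m}\theta(a_{ij})x^iy^j$.
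Comparing the $m$-truncation of this law with $x+y$ by \eqref{linear}(i), we see
that $P_\theta$ is a cocycle and that
\[
   \theta(c_m)=N(P_\theta).
\]
The map $\theta\mapsto P_\theta$ is linear and injective, so $\Hom(Q_m,\FF_p)$
has dimension at most $1$ by \eqref{key}. This holds for every prime, so the
finitely generated group $Q_m$ is cyclic. Lift a generator to an element
$t_m\in\Lambda$ of weight $m-1$. By induction on the weight, the $t_m$ generate
$\Lambda$.

To see that they are independent, take indeterminates $b_m$ of weight $m-1$, for
$2\leq m\leq n$, and put $g:=T+\sum b_mT^m$. Modulo products of two $b$'s,
\[
   g\bigl(g^{-1}(x)+g^{-1}(y)\bigr)\equiv x+y+\sum b_mB_m.
\]
So the graded map $\rho\colon\Lambda\to\ZZ[b_2,b_3,\dotsc]$ classifying the law
on the left induces a map $Q_m\to\ZZ b_m$ with $a_{1,m-1}\mapsto mb_m\neq0$.
Hence $\rho(t_m)$ is a nonzero integer multiple of $b_m$ plus a polynomial in
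the earlier $b$'s. It follows that the $t_m$ are algebraically independent. In
particular, $Q_m$ is free on $t_m$.

Finally, let $m$ be a power of $p$, and define $\theta$ by $\theta(t_m)=1$. Then
$P_\theta\neq0$, so $\theta(c_m)=N(P_\theta)\neq0$ by \eqref{key}(ii). Thus,
modulo $p$, $c_m$ is a nonzero scalar multiple of $t_m$ plus a polynomial in the
earlier $t$'s. The replacement is therefore an invertible triangular change of
variables.
\end{proof}

\subsection{The stack of $n$-buds}\label{ss:stack}

Let $n$ be finite. For $h\geq1$ and $n\geq p^h$, let $L_n^{\geq h}\subset L_n$
be the $\Gamma_n$-stable closed subscheme of laws of height $\geq h$. Its ideal
is $(c_m : m<p^h)$.

\begin{prop}\label{pres}
$\Bn$ and $\Bn^{\geq h}$ are stacks for the fpqc topology. They are equivalent
to the algebraic stacks $\Gamma_n\backslash L_n$ and
$\Gamma_n\backslash L_n^{\geq h}$, respectively.
\end{prop}

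\begin{proof}
Let $X$ be an $n$-germ over $S$. Its section is a closed immersion and a
homeomorphism, so every affine open of $X$ is the preimage of an affine open of
$S$. Thus $X$ is affine over $S$. Over an affine open $\Spec R$ on which
$\I/\I^2$ is free, lift a basis to a section $t$ of $\I$. For $i\leq n$, $t^i$
generates the invertible module $\I^i/\I^{i+1}$, and so is a basis of it. Hence
$t$ is a coordinate: it identifies $X$ with $\Spec R[T]/(T^{n+1})$ over this
open.

Affine morphisms and maps between them satisfy fpqc descent, and the conditions
defining buds and height $\geq h$ are fpqc local. So we have stacks. By the
first paragraph, $L_n\to\Bn$ is locally essentially surjective. An isomorphism
between the buds given by $F$ and $G$ is an $f\in\Gamma_n$ with $f\cdot F=G$, so
$L_n\times_{\Bn}L_n$ is the action groupoid $\Gamma_n\times L_n$. These two
properties characterize the quotient stack \cite[3.8]{LMB}, which is algebraic
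because $\Gamma_n$ is smooth and affine \cite[4.6.1]{LMB}. The same argument
applies to $L_n^{\geq h}\to\Bn^{\geq h}$.
\end{proof}

\section{The height stratification: buds}

\subsection{The stack of buds of height $\geq h$}\label{ss:main}

\begin{lem}\label{ideal}
The ideal of $L_n^{\geq h}$ is $J:=(p,c_p,c_{p^2},\dotsc,c_{p^{h-1}})$.
\end{lem}

\begin{proof}
The ideal contains $J$. Over $\Lambda/J$, the endomorphisms $[p]_U$ and $0$
agree in every degree $<p^h$ which is a power of $p$. By \eqref{rigid}, they
agree in every degree $<p^h$.
\end{proof}

\begin{thm}\label{main}
For $n\geq1$, the stack $\Bn$ is smooth over $\Spec\ZZ$, everywhere of relative
dimension $-1$. For $h\geq1$ and $n\geq p^h$, the stack $\Bn^{\geq h}$ is smooth
over $\Spec\FF_p$, everywhere of relative dimension $-h$.
\end{thm}

\begin{proof}
By \eqref{coords}, $L_n\cong\Aff_\ZZ^{n-1}$. By \eqref{coords} and
\eqref{ideal}, $L_n^{\geq h}$ is the zero locus of $h-1$ coordinates in
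$\Aff^{n-1}_{\FF_p}$, so $L_n^{\geq h}\cong\Aff_{\FF_p}^{n-h}$. By \eqref{pres},
the maps $L_n\to\Bn$ and $L_n^{\geq h}\to\Bn^{\geq h}$ are $\Gamma_n$-torsors,
hence smooth surjections of relative dimension $n$. So the two stacks are
smooth, of relative dimensions $(n-1)-n$ and $(n-h)-n$ at every point.
\end{proof}

\subsection{The stratum of buds of height $h$}

From now on, fix $h\geq1$ and put $q:=p^h$. All rings are $\FF_p$-algebras. A
law $F$ has \emph{height $h$} if $[p]_F=aT^q+(\text{higher terms})$ with $a$ a
unit. For $n\geq p^{h+1}$, the stratum $\Bn^h$ is the open complement of
$\Bn^{\geq h+1}$ in $\Bn^{\geq h}$. By \eqref{ideal}, its objects are the buds
given locally by laws of height $h$.

\begin{lem}
There is a formal group law $H$ over $\FF_p$ with $[p]_H=T^q$.
\end{lem}

\begin{proof}
By \eqref{coords} with $n=\infty$, there is a law $H$ over $\FF_p$ with $c_q=1$
and $c_{p^r}=0$ for $r\neq h$. As $H$ is defined over $\FF_p$, $T^q$ is an
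endomorphism of it. By \eqref{rigid}, this endomorphism equals $[p]_H$.
\end{proof}

Fix any $H$ as in the lemma, and let $H^{(n)}$ be its $n$-truncation. We shall
compute the scheme of isomorphisms between two laws of height $h$, using two
more lemmas.

\begin{lem}\label{qseries}
If an endomorphism $\varphi$ of a law $G$ is divisible by $T^q$, then it is a
series in $T^q$.
\end{lem}

\begin{proof}
Modulo $y^q$ we have $\varphi(G(x,y))\equiv G(\varphi(x),0)=\varphi(x)$ and
$G(x,y)^q\equiv x^q$. So if $\psi$ is the sum of the terms of $\varphi$ of
degree not divisible by $q$, then $\psi(G(x,y))\equiv\psi(x)$. A lowest nonzero
term $cT^m$ of $\psi$ would satisfy $c((x+y)^m-x^m)\equiv0$. Since $q\nmid m$,
this contradicts \eqref{frob}.
\end{proof}

\begin{lem}\label{step}
Let $F$ and $G$ be $m$-bud laws over $R$, $2\leq m<\infty$. Suppose that
$f\in\Gamma_m(R)$ induces an isomorphism between their $(m-1)$-truncations.
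\begin{enumerate}
\item If $m$ is not a power of $p$, then $f+cT^m$ is an isomorphism $F\to G$ for
exactly one $c\in R$.
\item If $m$ is a power of $p$, then $f$ is an isomorphism $F\to G$ if and only
if the coefficient of $T^m$ in $[p]_G\circ f-f\circ[p]_F$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{linear}(i), $P:=f\cdot F-G$ is a cocycle of degree $m$, and
\[
   \partial f=P(f(x),f(y))=f_1^mP,\qquad
   f\circ[p]_F-[p]_G\circ f=f_1^mN(P)T^m.
\]
Now apply \eqref{key} and \eqref{linear}(ii).
\end{proof}

For the rest of this section, let $q\leq n<\infty$, and define $l$ by
$p^l\leq n<p^{l+1}$.

\begin{prop}\label{isom}
Let $F$ and $G$ be $n$-bud laws of height $h$ over $R$, and let $a$ and $b$ be
the coefficients of $T^q$ in $[p]_F$ and $[p]_G$. The functions $u_j:=f_{p^j}$
give an isomorphism
\[
   \Isom(F,G)\cong\Spec R[u_0^{\pm1},u_1,\dotsc,u_l]/(E_0,\dotsc,E_{l-h}),
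\]
where $E_j=bu_j^q-a^{p^j}u_j+e_j$, with $e_0=0$ and
$e_j\in R[u_0^{\pm1},u_1,\dotsc,u_{j-1}]$. If $[p]_F=[p]_G=T^q$, then one may
take $E_j=u_j^q-u_j$.
\end{prop}

\begin{proof}
Let $Y_m$ be the functor of isomorphisms between the $m$-truncations. We
describe it by induction, starting from $Y_1=\Spec R[u_0^{\pm1}]$. If $m$ is not
a power of $p$, then $Y_m\cong Y_{m-1}$ by \eqref{step}(i). In particular, $f_m$
is then a polynomial in $u_0^{-1}$ and the $u_j$ with $p^j<m$.

If $m=p^r$, then by \eqref{step}(ii) we obtain $Y_m$ from $Y_{m-1}$ by adjoining
the variable $u_r$ and imposing one equation. For $r<h$ the equation is $0=0$.
Otherwise write $m=qd$ with $d=p^j$. By \eqref{qseries}, $[p]_G=\gamma(T^q)$
with $\gamma=bT+\dotsb$. The coefficients of $T^{qd}$ in
\[
   [p]_G\circ f=\gamma\Bigl(\sum_if_i^qT^{qi}\Bigr)
   \quad\text{and}\quad
   f\circ[p]_F=\sum_if_i\,(aT^q+\dotsb)^i
\]
are $bf_d^q$ and $a^df_d$, respectively, plus polynomials in
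$f_1,\dotsc,f_{d-1}$. These extra terms are absent if $d=1$, or if both
$p$-series equal $T^q$. So the equation has the form $E_j=0$.
\end{proof}

Put $R_k:=R[u_0^{\pm1},u_1,\dotsc,u_k]/(E_0,\dotsc,E_k)$. Then
$R_0=R[u_0]/(u_0^{q-1}-a/b)$. For $j\geq1$, both the leading coefficient and the
derivative of $E_j$ in $u_j$ are units. Hence each map in
$R\to R_0\to R_1\to\dotsb$ is finite \'etale and faithfully flat, and
\begin{equation}\label{affine}\tag{$**$}
   \Isom(F,G)\cong\Aff^h_{R_{l-h}}.
\end{equation}
We write $B_{\fet}$ for the classifying stack in the finite \'etale topology,
which is generated by Zariski covers and finite \'etale surjections.

\begin{thm}\label{stratum}
For $n\geq p^{h+1}$, the stack $\Bn^h$ is equivalent to
$B_{\fet}(\Aut(H^{(n)}))$.
\end{thm}

\begin{proof}
By \eqref{affine}, a law of height $h$ over $R$ becomes isomorphic to $H^{(n)}$
over $R_{l-h}$. So every object of $\Bn^h$ is locally isomorphic to $H^{(n)}$ in
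the finite \'etale topology. A stack with a global object to which all objects
are locally isomorphic is the classifying stack of that object's automorphism
group \cite[3.21]{LMB}.
\end{proof}

\subsection{Automorphisms of buds of height $h$}

Put $\A_0:=\Aut(H^{(n)})$. For $1\leq i\leq n$, let $\A_i$ be the subgroup of
automorphisms congruent to $T$ modulo $T^{i+1}$. Let
$\GG_a^{\mathrm{Fr}_q}\subset\GG_a$ be the subgroup defined by $u^q=u$.

\begin{thm}\label{quots}
The group $\Aut(H^{(n)})$ is smooth of dimension $h$ over $\FF_p$. For
$0\leq i<n$, the map $f\mapsto f_{i+1}$ induces an isomorphism of presheaves of
groups
\[
   \A_i/\A_{i+1}\cong
   \begin{cases}
      \mu_{q-1}, & i=0;\\
      \GG_a^{\mathrm{Fr}_q}, & i=p^j-1,\ 1\leq j\leq l-h;\\
      \GG_a, & i=p^j-1,\ l-h<j\leq l;\\
      0, & \text{otherwise.}
   \end{cases}
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{affine}. The map $f\mapsto f_{i+1}$ is a
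homomorphism on $\A_i$ with kernel $\A_{i+1}$, with values in $\GG_m$ if $i=0$
and in $\GG_a$ otherwise. Comparing $f$ with $T$ by \eqref{rigid}, we see that
this map is zero unless $i+1$ is a power of $p$. We see also that, for $j\geq1$,
$\A_{p^j-1}$ is defined by $u_0=1$ and $u_1=\dots=u_{j-1}=0$. By \eqref{isom},
the automorphisms over any $\FF_p$-scheme correspond bijectively to the tuples
$(u_0,\dotsc,u_l)$ of global functions with $u_0^{q-1}=1$ and $u_j^q=u_j$ for
$1\leq j\leq l-h$. Each of these conditions involves only one coordinate, so the
images are as stated.
\end{proof}

\section{The height stratification: formal Lie groups}

A \emph{formal Lie group} over $S$ is an fppf sheaf of commutative groups which,
as a pointed sheaf, is Zariski locally isomorphic to $\Spf\mathscr O_S[[T]]$.
Taking infinitesimal neighborhoods identifies formal Lie groups with compatible
systems of $n$-buds, $n\geq1$. Indeed, given such a system and an affine open on
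which $\I/\I^2$ is free, the proof of \eqref{pres} allows us to lift a
coordinate from each bud to the next, so that the colimit is a formal Lie group.
Hence formal Lie groups inherit fpqc descent from buds.

Let $\FLG^h$ be the stack of formal Lie groups given locally by laws of height
$h$. Define subgroups $\A_i^H\subset\Aut(H)$ for $i\geq0$ by the same
congruences as for buds.

\begin{thms}\label{flg}
The stack $\FLG^h$ is equivalent to the classifying stack of $\Aut(H)$ in the
fpqc topology. The presheaf $\A^H_i/\A^H_{i+1}$ is $\mu_{q-1}$ for $i=0$, is
$\GG_a^{\mathrm{Fr}_q}$ for $i=p^j-1$ with $j\geq1$, and is $0$ otherwise.
\end{thms}

\begin{proof}
Let $F$ be a formal group law of height $h$ over $R$. Continuing the induction
in the proof of \eqref{isom} through all $m$, we obtain
\[
   \Isom(F,H)=\varprojlim_mY_m=\Spec\varinjlim_kR_k,
\]
which is faithfully flat over $R$. The first assertion follows as in
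\eqref{stratum}. For $F=H$, the points of this scheme are the sequences
$(u_j)_{j\geq0}$ with $u_0^{q-1}=1$ and $u_j^q=u_j$ for all $j\geq1$. The second
assertion follows as in \eqref{quots}.
\end{proof}

\begin{thebibliography}{CPSK}

\bibitem[Ad]{Ad}
J. F. Adams, \emph{Stable homotopy and generalised homology}, University of
Chicago Press, 1974.

\bibitem[CPSK]{CPSK}
E. Cline, B. Parshall, L. Scott, and W. van der Kallen, \emph{Rational and
generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

\bibitem[Fr]{Fr}
A. Fr\"ohlich, \emph{Formal groups}, Lecture Notes in Math. 74, Springer, 1968.

\bibitem[Go]{Go}
P. G. Goerss, \emph{Quasi-coherent sheaves on the moduli stack of formal
groups}, arXiv:0802.0996.

\bibitem[Ho]{Ho}
M. J. Hopkins, \emph{Complex oriented cohomology theories and the language of
stacks}, course notes, MIT, 1999.

\bibitem[LMB]{LMB}
G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math.
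Grenzgeb. (3) 39, Springer, 2000.

\bibitem[Laz]{Laz}
M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc.
Math. France \textbf{83} (1955), 251--274.

\bibitem[Lu]{Lu}
J. Lurie, \emph{Chromatic homotopy theory}, course notes for Math 252x, Harvard
University, 2010.

\bibitem[Sm]{Sm}
B. D. Smithling, \emph{On the moduli stack of commutative, $1$-parameter formal
Lie groups}, arXiv:0708.3326.

\bibitem[St]{St}
N. P. Strickland, \emph{Formal groups}, lecture notes.

\end{thebibliography}
\end{document}
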